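\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\Dom}{Dom}
\def\C{\mathbb C}\def\Z{\mathbb Z}\def\N{\mathbb N}
\def\LL{\mathbb L}\def\KK{\mathbb K}
\def\ot{\otimes}\def\hot{\mathbin{\widehat\otimes}}
\def\fa{\mathfrak a}\def\fb{\mathfrak b}\def\fc{\mathfrak c}\def\fm{\mathfrak m}
\def\cH{\mathcal H}\def\cE{\mathcal E}
\def\UU{\mathsf U}\def\AD{\mathsf A}

\title[The homotopy category of unbounded Kasparov modules]{Equivariant KK-theory as the homotopy category of unbounded Kasparov modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every second countable locally compact group $G$ we construct a category of equivariant unbounded Kasparov modules in which composition is an everywhere defined and strictly associative tensor sum. We prove that Kasparov's category $KK^G$ is its localization at homotopies and at refinements of the smooth structure. If the second operator in a tensor sum may be rescaled, then no refinement is needed, and the homotopy category is $KK^G$ itself. These results hold for all separable $G$-$C^*$-algebras, with no nuclearity assumption. Finally, we use property (T) to show that the rescaling cannot be avoided: no category with unrescaled tensor sums that contains the finitely generated group algebras, with their group rings as smooth structures, realizes all KK-classes.
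\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is a category of unbounded Kasparov modules which recovers all of bivariant K-theory. Its objects are $G$-$C^*$-algebras with a quantitative smooth structure, called a \emph{scale}. A morphism is an unbounded Kasparov module $(E,D)$ together with a decomposition $D=\sum_n X_n$ into bounded operators and a sequence of finite frames. We call this data a \emph{resolved cycle}. Any two consecutive morphisms can be composed, and the operator of the composite is the tensor sum
\[
D\ot 1+1\ot_\nabla D' ,
\]
for a connection $\nabla$ determined by the data. This operator is selfadjoint and regular, and it represents the Kasparov product (Theorem \ref{t:sum}). Composition is strictly associative, and we obtain a category $\UU^G$.

We prove three theorems about it. The first (Theorem \ref{t:loc}) is an equivalence
\[
\UU^G[\Sigma^{-1}]\simeq KK^G ,
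\]
where $\Sigma$ consists of the identity maps that refine a scale and of the inclusions $B\to C([0,1],B)$. For the second, we let a morphism also prescribe a slowing down of the next operator, $D'\mapsto D'^{\,g}=\sum_n X'_{g(n)}$. This plays the role of an adiabatic rescaling of the base of a fibration. The result is again a strict category $\AD^G$, and (Theorem \ref{t:ho})
\[
\mathrm{Ho}(\AD^G)(A,B)=KK^G(A,B)
\]
for \emph{all} $A$, $B$ and \emph{all} choices of scales. Every unbounded Kasparov module $(E,D)$ gives a morphism of $\AD^G$ after $D$ is replaced by an increasing function of itself (Corollary \ref{c:damp}). The third theorem (Theorem \ref{t:no}) shows that some rescaling or refinement is unavoidable. We exhibit a KK-class such that each of its unbounded representatives fails to admit a connection on some incoming class from a group algebra. This holds for any notion of connection that satisfies Kucerovsky's connection condition.

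\bigskip

The problem has the following history. Baaj and Julg \cite{BJ} showed that every KK-class has an unbounded representative, and Kucerovsky \cite{Kuc} gave a criterion for recognizing products. Mesland \cite{Mes} constructed a category of smooth cycles with connection and a functor from it to $KK$; see also Kaad and Lesch \cite{KL}. Mesland and Rennie \cite{MR} proved that any single Kasparov product is a tensor sum of suitable representatives, where the second representative depends on the first class. Kaad and van Suijlekom \cite{KS} factorized Dirac operators on almost-regular fibrations as tensor sums. They presented this as a step towards an unbounded, geometric version of the KK-category, and that question is our starting point. The individual groups $KK(A,B)$ have since been described by unbounded cycles modulo homotopy \cite{Kaa,DM} or bordism \cite{DGM}. To our knowledge, no class of unbounded cycles was known that is closed under tensor sums and also recovers $KK$, even for trivial $G$.

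The construction rests on one formula. Think of $X_n$ as the sign of $D$, cut off below an $n$-th energy threshold. The $n$-th frame gives a completely positive map $\Phi_n$, which lifts operators on a second module to the part of the tensor product lying below this threshold. We compose by
\[
X''_n=X_n\ot1+\Phi_n(X'_n),\qquad \Phi''_n=\Phi_n\circ\Phi'_n .
\]
Associativity is then evident. The work lies in finding axioms that are stable under this formula, that force $\sum X_n$ to be an unbounded Kasparov module, and that can be met along every homotopy.

Several ingredients are borrowed. Summing over a quasicentral approximate unit goes back to \cite{BJ}, and the use of such units to obtain selfadjointness and connections follows \cite{MR}. The formula for $X''_n$ is modelled on the product in Dumitra\c scu's KE-theory \cite{Dum}, and slowing down the second factor is the device of Connes and Higson \cite{CH}. Nets of bounded Kasparov operators appear, for a different purpose, in \cite{Cho}. For the dampening of unbounded cycles see \cite{GMR}. The last section adapts Skandalis' use of Kazhdan projections \cite{Ska88}. The results we quote are collected in the appendix.

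\section{Unbounded Kasparov modules and resolutions}

We fix a second countable locally compact group $G$. An \emph{algebra} is a separable, unital, trivially graded $C^*$-algebra with a continuous $G$-action. Non-unital algebras are treated in Remark \ref{r:nonunital}. A \emph{correspondence} from $A$ to $B$ is a countably generated $\Z/2$-graded $G$-Hilbert $B$-module $E$ with a unital, even, equivariant action of $A$. We write $\LL(E)$ and $\KK(E)$ for the adjointable and the compact operators, and $h(S)$ for the conjugate of an operator $S$ by $h\in G$. We call $S$ \emph{$G$-continuous} if $h\mapsto h(S)$ is norm continuous; compact operators have this property. Brackets are graded commutators, written $\{S,T\}$ when both entries are odd. For $\xi\in E$ we put $T_\xi\eta=\xi\ot\eta$.

An \emph{unbounded Kasparov module} is a correspondence with an odd selfadjoint regular operator $D$ such that $D$ has compact resolvent, $D$ has bounded commutators with a dense $*$-subalgebra of $A$, and $h(D)-D$ is bounded and norm continuous in $h$. Its class in $KK^G(A,B)$ is that of $F_D=D(1+D^2)^{-1/2}$.

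\begin{defn}
A \emph{scale} $\fa=(K_n,G_n,\eta_n)_{n\ge1}$ on $A$ consists of increasing compact sets $K_n=K_n^*\subseteq A$ with dense union, increasing compact sets $G_n\subseteq G$ whose interiors cover $G$, and decreasing numbers $0<\eta_n\le2^{-n}$. Its \emph{smooth algebra} is the $*$-algebra generated by $\bigcup K_n$.

A homogeneous operator $x$ on a correspondence from $A$ is \emph{$n$-central} if
\[
\|x\|\le1,\qquad \|[x,a]\|\le\eta_n\ \ (a\in K_n),\qquad \|h(x)-x\|\le\eta_n\ \ (h\in G_n).
\]
A family of operators $x_n$ is \emph{central} if there is one constant $C$ such that each $x_n/C$ is $n$-central.
\end{defn}

Every countably generated dense $*$-subalgebra is the smooth algebra of a scale, and so is the Lipschitz algebra of a compact metric space. Central families are closed under adjoints, products, and sums of equal parity. A scale $\fa'$ \emph{refines} $\fa$ if $K_n\subseteq K'_n$, $G_n\subseteq G'_n$ and $\eta'_n\le\eta_n$ for all $n$. Any two scales have a common refinement. For strictly increasing $g:\N\to\N$, the subsequence $\fa^g=(K_{g(n)},G_{g(n)},\eta_{g(n)})$ refines $\fa$.

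\begin{defn}
Let $E$ be a correspondence from $A$ to $B$. Let $W:E\to H\ot B$ be an even adjointable contraction, where $H$ is a finite-dimensional graded Hilbert space with trivial $G$-action. For every correspondence $F$ from $B$ to any algebra, put
\[
\Phi(y)=(W\ot1)^*(1\hot y)(W\ot1)\in\LL(E\ot_BF),\qquad y\in\LL(F).
\]
This family of completely positive contractions is called a \emph{cutoff} on $E$.
\end{defn}

Note that $W$ is compact and that $\Phi(1)=W^*W\ot1$. We usually omit ``$\ot1$''. For operators depending on $n$, and possibly on $m\le n$ and on $F$, $x$, $y$, we write
\[
S\approx T\ \text{ if }\ \|S-T\|\le C2^{-n},\qquad\quad S\gtrsim0\ \text{ if }\ S\ge-C2^{-n},
\]
where $C$ is independent of all these variables.

\begin{defn}\label{d:res}
A \emph{resolved cycle} $\fm=(E,X_n,\Phi_n)$ from $(A,\fa)$ to $B$ consists of a correspondence $E$, odd selfadjoint $G$-continuous operators $X_n\in\LL(E)$, and cutoffs $\Phi_n$ given by maps $W_n$. With $p_n=W_n^*W_n$, we require:
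\begin{enumerate}
\item[(R1)] The sequences $(X_n)$ and $(p_n)$ are central for $\fa$.
\item[(R2)] $[X_m,p_n]\approx0$ for $m\le n$.
\item[(R3)] $X_n\Phi_m(y)\approx0$ and $p_n\Phi_m(y)\approx\Phi_m(y)$ for $m<n$ and $\|y\|\le1$.
\item[(R4)] $\{X_m,X_n\}\gtrsim0$ for $m<n$.
\item[(R5)] There is a $\delta\in(0,1]$ with $X_n^2+p_n\ge\delta$ for all large $n$.
\item[(R6)] The vectors $\xi$ with $\|X_n\xi\|+\|\xi-p_n\xi\|=O(2^{-n})$ are dense in $E$.
\end{enumerate}
We identify two resolved cycles if an isomorphism of correspondences intertwines all $X_n$ and $\Phi_n$.
\end{defn}

Since $p_n\ge p_n^2\ge\delta p_n-\delta^2/4$, condition (R5) is equivalent, with another $\delta$, to
\begin{equation}\label{e:square}
X_n^2+p_n^2\ge\delta\quad\text{for all large }n .
\end{equation}
Every subsequence $\fm^g=(E,X_{g(n)},\Phi_{g(n)})$ is a resolved cycle from $(A,\fa^g)$ to $B$, and hence also from $(A,\fa)$ to $B$.

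\begin{thm}\label{t:op}
Let $\fm$ be a resolved cycle. Let $D$ be the closure of $\sum_nX_n$, defined on $\cE=\{\xi:\sum_n\|X_n\xi\|<\infty\}$. Then $(E,D)$ is an unbounded Kasparov module, and $D$ has bounded commutators with the smooth algebra of $\fa$.
\end{thm}

We call $D$ the \emph{operator} of $\fm$, and we write $[\fm]\in KK^G(A,B)$ for its class.

\subsection{Selfadjointness and compactness}

\begin{lma}\label{l:sa}
Let $Z_n\in\LL(E)$ be selfadjoint, and let $q_n\in\LL(E)$ be positive contractions converging strongly to $1$. Suppose that $[Z_m,q_n]\approx0$ for $m\le n$ and that $Z_nq_m\approx0$ for $m<n$. Then $Z=\sum Z_n$, defined where the sum converges absolutely, has a selfadjoint and regular closure. The span of the subspaces $q_nE$ is a core.
\end{lma}

\begin{proof}
The domain contains each $q_nE$, so $Z$ is densely defined and symmetric. Put $Z_{(n)}=\sum_{m\le n}Z_m$. Then $\|(Z-Z_{(n)})q_n\|\le C2^{-n}$ and $\|[Z_{(n)},q_n]\|\le Cn2^{-n}$. For $\eta\in E$ it follows that
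\[
(Z\pm i)\,q_n(Z_{(n)}\pm i)^{-1}\eta\longrightarrow\eta .
\]
Let $Z_0$ be the closure of the restriction of $Z$ to the span of the $q_nE$. Then $Z_0\pm i$ are surjective, so $Z_0$ is selfadjoint and regular \cite[Chapter 9]{Lan}. The closure of $Z$ is a symmetric extension of $Z_0$, and therefore equals it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:op}]
By (R2), (R3) and (R6), Lemma \ref{l:sa} applies with $q_n=p_n$. By (R1), the series $\sum[X_n,a]$ converges in norm for $a\in\bigcup K_n$, and $\sum(h(X_n)-X_n)$ converges in norm, locally uniformly in $h$. Hence $a$ and $h$ preserve $\cE$, and these sums are $[D,a]$ and $h(D)-D$.

It remains to treat the resolvent $r=(D+i)^{-1}$. Let $I$ be a set of $k$ indices for which (R5) holds. By (R4) and $\sum n2^{-n}<\infty$, there is a $c$ independent of $I$ such that
\[
\langle D\xi,D\xi\rangle\ge\sum_n\langle\xi,X_n^2\xi\rangle-c\langle\xi,\xi\rangle\ge(k\delta-c)\langle\xi,\xi\rangle-\sum_{n\in I}\langle\xi,p_n\xi\rangle
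\]
for $\xi\in\cE$. The outer inequality extends to $\Dom D$. It gives $(k\delta-c)r^*r\le1+\sum_{n\in I}r^*p_nr$. The $p_n$ are compact and $k$ is arbitrary, so $r$ is compact.
\end{proof}

\begin{lma}\label{l:pos}
For each $n$ there is a constant $c$ with $\{X_n,F_D\}\ge-c(1+D^2)^{-1/2}$.
\end{lma}

\begin{proof}
Summing (R4) gives $\langle X_n\xi,D\xi\rangle+\langle D\xi,X_n\xi\rangle\ge-c\langle\xi,\xi\rangle$ on $\cE$, hence on $\Dom D$. Let $r=(D\pm i\sqrt{1+\lambda^2})^{-1}$ and $R=r^*r=(1+\lambda^2+D^2)^{-1}$. Taking $\xi$ in the range of $r$ yields $X_nr+r^*X_n\ge-cR$. Adding the inequalities for the two signs gives $\{X_n,DR\}\ge-cR$. Now use the strongly convergent integrals $F_D=\frac2\pi\int_0^\infty DR\,d\lambda$ and $(1+D^2)^{-1/2}=\frac2\pi\int_0^\infty R\,d\lambda$.
\end{proof}

\subsection{Existence of resolutions}

Let $\widehat H$ be a separable graded Hilbert space with infinite-dimensional even and odd parts. By the stabilization theorem, each correspondence admits an even adjointable isometry $V:E\to\widehat H\ot B$. It need not be equivariant.

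Let $(E,F)$ be a bounded Kasparov module in which $F$ is a $G$-continuous selfadjoint contraction. An \emph{asymptotic unit} for it is a sequence of even compact operators $0\le v_k\le1$ with three properties: $v_k\to1$ strongly; $\|[v_k,S]\|\to0$ for $S=F$ and for $S\in A$; and $\|h(v_k)-v_k\|\to0$ locally uniformly in $h$. Asymptotic units exist by Theorem \ref{a:facts}(1).

\begin{prop}\label{p:std}
Let $\fa$ be any scale on $A$, and let $(v_k)$ be an asymptotic unit for $(E,F)$. Choose inductively $u_n=v_{k_n}$ with $k_n$ sufficiently large, and then a sufficiently large even finite rank projection $P_n$ on $\widehat H$. Then
\[
X_n=(1-u_n)F(1-u_n),\qquad W_n=(P_n\ot1)Vu_n
\]
define a resolved cycle from $(A,\fa)$ to $B$ with class $[E,F]$.
\end{prop}

\begin{proof}
Fix a dense sequence $(\xi_j)$ in $E$. At step $n$ we require the following to have norm at most $\eta_n$:
\begin{enumerate}
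\item[(a)] $h(u_n)-u_n$ for $h\in G_n$, and $[u_n,S]$ for $S\in K_n\cup\{F,X_1,\dots,X_{n-1}\}$;
\item[(b)] $(1-u_n)S$, where $S$ is one of $F^2-1$, $[F,a]$ with $a\in K_n$, $h(F)-F$ with $h\in G_n$, $X_m-F$ or $W_m^*$ with $m<n$, or $\xi_j$ with $j\le n$;
\item[(c)] $W_n-Vu_n$.
\end{enumerate}
The operators in (b) range over norm compact sets of compact operators. So (a) and (b) hold for all large $k_n$. Since $Vu_n$ is compact, (c) holds for all large $P_n$.

We have $\|p_n-u_n^2\|\le2\eta_n$. Conditions (R1), (R2) and (R6) follow directly. For $m<n$ we have $X_nW_m^*\approx0$ and $p_nW_m^*\approx W_m^*$, which gives (R3). Moreover,
\[
\{X_m,X_n\}\approx(1-u_n)\{X_m,F\}(1-u_n)\approx2(1-u_n)^2\ge0
\]
and $X_n^2+p_n\approx(1-u_n)^4+u_n^2\ge1/16$. This gives (R4) and (R5). Finally, $X_1-F$ is compact, so $\{F,F_D\}$ is positive modulo compacts by Lemma \ref{l:pos}. The two classes agree by Theorem \ref{a:facts}(2).
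\end{proof}

\begin{cor}\label{c:damp}
Let $(E,D)$ be an unbounded Kasparov module, and let $\fa$ be any scale on $A$. There is an odd increasing homeomorphism $f$ of $\mathbb R$ such that $f(D)$ is the operator of a resolved cycle from $(A,\fa)$ to $B$ with the same class as $D$.
\end{cor}

\begin{proof}
By the resolvent identity, $v_k=(1+D^2/k^2)^{-1}$ is an asymptotic unit for $(E,F_D)$. Proposition \ref{p:std} then gives $X_n=\chi_n(D)$, where $\chi_n(t)=t^5(1+t^2)^{-1/2}(k_n^2+t^2)^{-2}$. Put $f=\sum\chi_n$. The operator of the cycle agrees with $f(D)$ on $C_c(\mathbb R)(D)E$, which is a core for $f(D)$. Both operators are selfadjoint, so they are equal.
\end{proof}

\section{Composition in unbounded KK-theory}

So far the target algebra has carried no smooth structure. We now say when a resolved cycle is differentiable over a scale on the target.

\begin{defn}\label{d:mor}
A resolved cycle $\fm$ from $(A,\fa)$ to $B$ is \emph{adapted} to a scale $\fb$ on $B$ if the following holds, uniformly over all correspondences $F$ from $B$, all $n$-central $x\in\LL(F)$ and all contractions $y\in\LL(F)$:
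\begin{enumerate}
\item[(M1)] The operators $\Phi_n(x)$ form a central family for $\fa$.
\item[(M2)] $[X_m,\Phi_n(x)]\approx0$ for $m\le n$.
\item[(M3)] $\Phi_n(x)\Phi_m(y)\approx p_n\Phi_m(xy)$ for $m\le n$.
\item[(M4)] The homogeneous vectors $\xi$ with $X_n\xi\approx0$ and $\Phi_n(x)T_\xi\approx(-1)^{\partial x\,\partial\xi}T_\xi x$ span a dense subspace. Here the constants may depend on $\xi$.
\end{enumerate}
We then call $\fm$ a \emph{morphism} $(A,\fa)\to(B,\fb)$. The vectors in (M4) are called \emph{smooth}.
\end{defn}

A cycle adapted to $\fb$ is adapted to every refinement of $\fb$. If $\fm:(A,\fa)\to(B,\fb)$ is a morphism, then so is $\fm^g:(A,\fa^g)\to(B,\fb^g)$.

\subsection{Lifting operators from the base}

\begin{prop}\label{p:adapt}
Let $\fm$ be a resolved cycle from $(A,\fa)$ to $B$, and let $\fb$ be any scale on $B$. Then $\fm$ is adapted to $\fb^g$ for some $g$.
\end{prop}

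\begin{proof}
Put $\hat x=V^*(1\hot x)V$, and regard each $W_n$ as a map into $\widehat H\ot B$. Let $x$ be $k$-central for $\fb$, and let $k\to\infty$. Then $\|[x,b]\|\to0$ for each $b\in B$, uniformly in $F$ and $x$. Approximating by finite matrices, we get $\|[1\hot x,S]\|\to0$ for every homogeneous $S\in\KK(\widehat H\ot B)$.

Apply this to $WV^*$ and $VSV^*$, and approximate $V\xi$ by finite columns. We find that
\begin{equation}\label{e:grass}
(1\hot x)W-W\hat x,\qquad[\hat x,S],\qquad\hat xT_\xi-(-1)^{\partial x\,\partial\xi}T_\xi x
\end{equation}
tend to zero in norm. Here $W:E\to\widehat H\ot B$ is even and compact, $S\in\KK(E)$ and $\xi\in E$ are homogeneous, and the convergence is uniform for $W$ and $S$ in norm compact sets.

Let $\fa=(K_n,G_n,\eta_n)$. Choose homogeneous vectors $\xi_j$ as in (R6) with dense span. Choose $g(n)>g(n-1)$ so large that every $g(n)$-central $x$ satisfies $\|h(x)-x\|\le\eta_n$ for $h\in G_n$, and makes the operators \eqref{e:grass} of norm at most $\eta_n$ for
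\[
W\in\{W_m,\,h(W_n)\},\qquad S\in\{p_n,\,p_na,\,p_nX_m\},\qquad\xi=\xi_m ,
\]
where $m\le n$, $h\in G_n$ and $a\in K_n$. Up to errors $O(\eta_n)$ we then have
\begin{gather*}
\Phi_n(x)=p_n\hat x=\hat xp_n,\qquad h(\Phi_n(x))=h(p_n)\hat x,\\
[\Phi_n(x),a]=[p_n,a]\hat x,\qquad[X_m,\Phi_n(x)]=[X_m,p_n]\hat x .
\end{gather*}
So (M1) and (M2) follow from (R1) and (R2). Since $x^*$ is also $g(n)$-central, $\hat xW_m^*\approx W_m^*(1\hot x)$, which gives (M3). Finally, $\Phi_n(x)T_{\xi_j}\approx\pm T_{p_n\xi_j}x\approx\pm T_{\xi_j}x$, which gives (M4).
\end{proof}

\subsection{The composite of two morphisms}

Let $\fm=(E,X_n,\Phi_n):(A,\fa)\to(B,\fb)$ and $\fm'=(E',X'_n,\Phi'_n):(B,\fb)\to(C,\fc)$ be morphisms. We define $\fm'\circ\fm=(E'',X''_n,\Phi''_n)$ by
\begin{equation}\label{e:comp}
E''=E\ot_BE',\qquad X''_n=X_n\ot1+\Phi_n(X'_n),\qquad\Phi''_n=\Phi_n\circ\Phi'_n .
\end{equation}
The cutoff $\Phi''_n$ is given by $(1\ot W'_n)(W_n\ot1)$, and $p''_n=\Phi_n(p'_n)$.

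\begin{prop}\label{p:closed}
The composite $\fm'\circ\fm$ is a morphism $(A,\fa)\to(C,\fc)$.
\end{prop}

\begin{proof}
Let $z$ be $n$-central for $\fc$, and put $w=\Phi'_n(z)$. The families $X'_n$, $p'_n$ and $w$ are central for $\fb$. By linearity, we may substitute them for $x$ in (M1)--(M4) for $\fm$. From (M3), (R3) and their adjoints we obtain, for central $x$ and bounded $y$,
\begin{equation}\label{e:mult}
\Phi_n(x)\Phi_m(y)\approx\Phi_m(xy),\qquad\Phi_m(y)\Phi_n(x)\approx\Phi_m(yx)\qquad(m<n).
\end{equation}
If $x$ and $x'$ are both central, (M3) also gives
\begin{equation}\label{e:diag}
[\Phi_n(x'),\Phi_n(x)]\approx p_n\Phi_n([x',x]).
\end{equation}
Taking $z=1$ shows that (M1), (M2) and (M4) for the composite contain (R2), (R6), and the statement about $p''_n$ in (R1). We check the remaining conditions.

\emph{(R1) and (M1).} The families $\Phi_n(X'_n)$ and $\Phi_n(w)$ are central by (M1) for $\fm$. The operator $\Phi_n(X'_n)$ is $G$-continuous because $W_n$ and $X'_n$ are.

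\emph{(M2).} Let $m\le n$. We have $[X_m,\Phi_n(w)]\approx0$ and $[X'_m,w]\approx0$. By \eqref{e:mult} if $m<n$, and by \eqref{e:diag} if $m=n$, also $[\Phi_m(X'_m),\Phi_n(w)]\approx0$.

\emph{(M3).} Let $m\le n$. Using (M3) for $\fm$, then for $\fm'$, then for $\fm$ again,
\begin{align*}
\Phi_n(w)\Phi_m(\Phi'_m(y))&\approx p_n\Phi_m\big(w\,\Phi'_m(y)\big)\approx p_n\Phi_m\big(p'_n\Phi'_m(zy)\big)\\
&\approx\Phi_n(p'_n)\,\Phi_m(\Phi'_m(zy)).
\end{align*}

\emph{(M4).} Let $\xi\in E$ and $\xi'\in E'$ be smooth. Then
\[
\Phi_n(w)T_\xi T_{\xi'}\approx\pm T_\xi wT_{\xi'}\approx\pm T_\xi T_{\xi'}z ,
\]
with the required sign. Also $X''_n(\xi\ot\xi')\approx X_n\xi\ot\xi'\pm\xi\ot X'_n\xi'\approx0$. So $\xi\ot\xi'$ is smooth.

\emph{(R3).} Let $m<n$ and $v=\Phi'_m(y)$. By (R3) for both factors and \eqref{e:mult},
\[
X''_n\Phi_m(v)\approx\Phi_m(X'_nv)\approx0,\qquad p''_n\Phi_m(v)\approx\Phi_m(p'_nv)\approx\Phi_m(v).
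\]

\emph{(R4).} Let $m<n$. Then $\{X_m,\Phi_n(X'_n)\}\approx0$ by (M2), and $\{X_n,\Phi_m(X'_m)\}\approx0$ by (R3). Since $\Phi_m$ is a positive contraction, \eqref{e:mult} gives
\[
\{X''_m,X''_n\}\approx\{X_m,X_n\}+\Phi_m(\{X'_m,X'_n\})\gtrsim0 .
\]

\emph{(R5).} We use the form \eqref{e:square}. The family $s_n=(X'_n)^2+(p'_n)^2$ is central, and $s_n\ge\delta'$ for large $n$. By (M2) and (M3),
\[
(X''_n)^2+(p''_n)^2\approx X_n^2+p_n\Phi_n(s_n).
\]
By (M3) with $y=1$ we have $[p_n,\Phi_n(s_n)]\approx0$. Hence $p_n\Phi_n(s_n)$ differs by $o(1)$ from $p_n^{1/2}\Phi_n(s_n)p_n^{1/2}\ge\delta'p_n^2$. Therefore $(X''_n)^2+(p''_n)^2\ge\delta\delta'-o(1)$.
\end{proof}

For three morphisms, both bracketings give the operators
\[
X_n+\Phi_n(X'_n)+\Phi_n\Phi'_n(X''_n)
\]
and the cutoffs $\Phi_n\Phi'_n\Phi''_n$, where for the moment the double primes refer to the third morphism. So composition is associative.

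A unital equivariant $*$-homomorphism $A\to B$ defines a resolved cycle with $E=B$, $X_n=0$ and $W_n=1$. For $\mathrm{id}_A$ this is a morphism $(A,\fa)\to(A,\fa)$, and it is a two-sided identity. We have thus defined a category $\UU^G$, whose objects are the algebras with a scale.

\subsection{The tensor sum}

\begin{thm}\label{t:sum}
Let $D$, $D'$ and $D''$ be the operators of $\fm$, $\fm'$ and $\fm'\circ\fm$.
\begin{enumerate}
\item The closure $1\ot_\nabla D'$ of $\sum_n\Phi_n(X'_n)$ is selfadjoint and regular.
\item For every smooth $\xi$ there is an operator $\nabla\xi\in\LL(E',E'')$ with
\[
(1\ot_\nabla D')(\xi\ot\eta)=(-1)^{\partial\xi}\xi\ot D'\eta+(\nabla\xi)\eta,\qquad\eta\in\Dom D' .
\]
For $b$ in the smooth algebra of $\fb$, the vector $\xi b$ is smooth and $\nabla(\xi b)=(\nabla\xi)b+(-1)^{\partial\xi}T_\xi[D',b]$.
\item We have $D''=D\ot1+1\ot_\nabla D'$, with domain the intersection of the two domains. The anticommutator of the two summands is bounded as a form.
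\item $[\fm'\circ\fm]=[\fm]\hot_B[\fm']$ in $KK^G(A,C)$.
\end{enumerate}
\end{thm}

\begin{proof}
Put $Y_n=\Phi_n(X'_n)$. Lemma \ref{l:sa} applies with $q_n=p''_n$ to $Z_n=X''_n$. By (M2) and (R3) it also applies to $Z_n=X_n\ot1$, and hence to the difference $Y_n$. We obtain selfadjoint regular operators $D''$, $S$ and $T=1\ot_\nabla D'$ with a common core, on which $D''=S+T$. This proves (1). The operator $S$ agrees with $D\ot1$ on the core $\cE\odot E'$ of the latter, so $S=D\ot1$.

For smooth $\xi$, the series
\[
\nabla\xi=\sum_n\big(Y_nT_\xi-(-1)^{\partial\xi}T_\xi X'_n\big)
\]
converges in norm by (M4). This gives the first formula in (2) when $\sum\|X'_n\eta\|<\infty$, and then on $\Dom D'$ by closure. The statements about $\xi b$ follow from $T_{\xi b}=T_\xi b$ and $[x,b]\approx0$ for $n$-central $x$.

By (M2) and (R3), $\|\{X_m,Y_n\}\|\le C2^{-\max(m,n)}$ for all $m$ and $n$. So $R=\sum_{m,n}\{X_m,Y_n\}$ converges in norm. On the common core,
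\[
\langle D''\zeta,D''\zeta\rangle=\langle S\zeta,S\zeta\rangle+\langle T\zeta,T\zeta\rangle+\langle\zeta,R\zeta\rangle .
\]
Hence $\Dom D''\subseteq\Dom S\cap\Dom T$. Equality holds because $S+T$ is a symmetric extension of $D''$. This proves (3).

On $\Dom D''$ we have
\[
\langle S\zeta,D''\zeta\rangle+\langle D''\zeta,S\zeta\rangle=2\langle S\zeta,S\zeta\rangle+\langle\zeta,R\zeta\rangle\ge-\|R\|\langle\zeta,\zeta\rangle .
\]
For smooth $\xi$ we have $D''T_\xi-(-1)^{\partial\xi}T_\xi D'=T_{D\xi}+\nabla\xi$ on $\Dom D'$. Theorem \ref{a:kuc} now gives (4).
\end{proof}

Thus $\fm\mapsto[\fm]$ is a functor $\UU^G\to KK^G$, the \emph{bounded transform}.

\section{The homotopy category}

A resolved cycle from $(A,\fa)$ to $C([0,1],B)$ has a fibre at each $t\in[0,1]$, which is a resolved cycle from $(A,\fa)$ to $B$. \emph{Homotopy} is the equivalence relation generated by declaring the fibres at $0$ and $1$ equivalent. Homotopic cycles have the same KK-class, by Theorem \ref{t:op} applied over $C([0,1],B)$. We first prove the converse.

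\subsection{Homotopies of resolutions}

\begin{lma}\label{l:switch}
Let $(E,X_n,\Phi_n)$ and $(E,X'_n,\Phi'_n)$ be resolved cycles from $(A,\fa)$ to $B$ on the same correspondence. Suppose that:
\begin{enumerate}
\item[(S1)] $[X_m,p'_n]\approx0$ and $\{X_m,X'_n\}\gtrsim0$ for $m\le n$, and $[X'_n,p_n]\approx0$;
\item[(S2)] $X'_n\Phi_m(y)\approx0$ and $p'_n\Phi_m(y)\approx\Phi_m(y)$ for $m<n$ and $\|y\|\le1$;
\item[(S3)] a dense set of vectors satisfies the estimate in \textup{(R6)} for both cycles.
\end{enumerate}
Then the two cycles are homotopic. In particular, $\fm^g$ is homotopic to $\fm$ for every $g$.
\end{lma}

\begin{proof}
We replace the terms one at a time, starting at infinity. Choose continuous functions $\theta_n:[0,1]\to[0,1]$ that equal $0$ on $[0,\frac1{n+1}]$ and $1$ on $[\frac1n,1]$. On $C([0,1],E)$ put
\[
\widetilde X_n=(1-\theta_n)X_n+\theta_nX'_n,\qquad\widetilde W_n=\big((1-\theta_n)^{1/2}W_n,\ \theta_n^{1/2}W'_n\big).
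\]
Then $\widetilde p_n=(1-\theta_n)p_n+\theta_np'_n$, and the fibres at $0$ and $1$ are the given cycles. Condition (R1) is clear. Condition (R6) holds for the sums of the sections $f\xi$ with $f\in C[0,1]$ and $\xi$ as in (S3).

The $\theta_n$ commute with $\LL(E)$, also after tensoring with a correspondence, and
\[
\theta_m(1-\theta_n)=0\qquad\text{for }m<n .
\]
So when we expand (R2), (R3) and (R4), no term survives in which a primed operator of index $m$ meets an unprimed operator of index $n>m$. Each surviving term is controlled by the axioms for one of the two cycles, by (S1), or by (S2). Finally, for large $n$,
\[
\widetilde X_n^2+\widetilde p_n\ge(1-\theta_n)^2(X_n^2+p_n)+\theta_n^2\big((X'_n)^2+p'_n\big)+\theta_n(1-\theta_n)\{X_n,X'_n\},
\]
which is at least $\frac12\min(\delta,\delta')-C2^{-n}$. This gives (R5).

For the pair $\fm$, $\fm^g$, conditions (S1)--(S3) follow from (R2), (R3), (R4) and (R6), since $g(n)\ge n$.
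\end{proof}

\begin{prop}\label{p:class}
For every scale $\fa$, the map $\fm\mapsto[\fm]$ is a bijection from the homotopy classes of resolved cycles from $(A,\fa)$ to $B$ onto $KK^G(A,B)$.
\end{prop}

\begin{proof}
Every class is represented by a module with unital left action whose operator is a $G$-continuous selfadjoint contraction. So surjectivity follows from Proposition \ref{p:std}.

Let $\fm^i=(E^i,X^i_n,\Phi^i_n)$, $i=0,1$, have the same class. Let $D^i$ be their operators, and put $F^i=F_{D^i}$. There is a Kasparov module $(E,F)$ from $A$ to $C([0,1],B)$ with fibres $(E^i,F^i)$ at $i=0,1$. We may normalize it as above and take it constant near the endpoints. Multiplying by bump functions, we extend each $X^i_m$ to an operator on $E$. By Theorem \ref{a:facts}(1), there is an asymptotic unit for $(E,F)$ that also commutes asymptotically with these countably many operators.

By Lemma \ref{l:pos}, $\{X^i_m,F^i\}\ge-c^i_m$ for certain positive compact operators $c^i_m$. Choose dense sequences $(\xi^i_m)$ in $E^i$ consisting of vectors as in (R6). We run the construction of Proposition \ref{p:std} on $(E,F)$. At step $n$ we require in addition that the fibres $u^i_n$ of $u_n$ satisfy
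\[
\|[u^i_n,X^i_m]\|\le2^{-n},\qquad\|(1-u^i_n)S\|\le2^{-n}\quad\text{for }S\in\{(W^i_m)^*,\ c^i_m,\ \xi^i_m\},
\]
for $i=0,1$ and all $m\le n$. This holds for all large $k_n$. We obtain a resolved cycle $\widetilde\fm$ from $(A,\fa)$ to $C([0,1],B)$.

Fix $i$, drop it from the notation, and denote the fibre of $\widetilde\fm$ at $i$ by primes. Thus $X'_n=(1-u_n)F(1-u_n)$ and $p'_n\approx u_n^2$. For $m\le n$ we get
\[
[X_m,p'_n]\approx0,\qquad X'_nW_m^*\approx0,\qquad p'_nW_m^*\approx W_m^*,
\]
and
\[
\{X_m,X'_n\}\approx(1-u_n)\{X_m,F\}(1-u_n)\ge-(1-u_n)c_m(1-u_n)\approx0 .
\]
These relations give (S1) and (S2), and the vectors $\xi_m$ give (S3). By Lemma \ref{l:switch}, $\fm^i$ is homotopic to the fibre of $\widetilde\fm$ at $i$. Hence $\fm^0$ and $\fm^1$ are homotopic.
\end{proof}

\subsection{KK-theory as a localization}

Let $\Sigma$ consist of the following morphisms of $\UU^G$:
\begin{itemize}
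\item the identity maps $r:(B,\fb)\to(B,\fb')$, where $\fb'$ refines $\fb$;
\item the inclusions of constant functions $j:(B,\fb)\to(C([0,1],B),\fc)$, for all scales $\fc$ to which they are adapted.
\end{itemize}
In the next two theorems we regard $KK^G$ as a category whose objects are the algebras with a scale. The scales play no role in its morphisms.

\begin{thm}\label{t:loc}
The bounded transform inverts $\Sigma$, and every functor $Q$ on $\UU^G$ that inverts $\Sigma$ factors through it uniquely. Thus $KK^G=\UU^G[\Sigma^{-1}]$. Every KK-class is a fraction $[r]^{-1}\circ[\fm]$, where $r$ is a refinement.
\end{thm}

\begin{proof}
The first assertion is homotopy invariance of $KK^G$. Fix $(A,\fa)$ and $(B,\fb)$, and let $\fm$ be a resolved cycle from $(A,\fa)$ to $B$. By Proposition \ref{p:adapt}, $\fm$ is adapted to a refinement $\fb'$ of $\fb$. Put
\[
\overline Q(\fm)=Q(r)^{-1}Q(\fm):Q(A,\fa)\to Q(B,\fb).
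\]
Composing with a refinement does not change the underlying resolved cycle, and any two scales have a common refinement. So $\overline Q(\fm)$ is independent of $\fb'$.

Let $\widetilde\fm$ be a resolved cycle into $C([0,1],B)$, with fibres $\fm_0$ and $\fm_1$. Choose a scale $\fc$ on $C([0,1],B)$ to which $\widetilde\fm$ and $j$ are adapted. Then choose a refinement $\fb'$ of $\fb$ to which the evaluations $e_0$ and $e_1$ are adapted. Since $e_0\circ j=r=e_1\circ j$ and $Q(j)$ is invertible, $Q(e_0)=Q(e_1)$. Since $\fm_t=e_t\circ\widetilde\fm$, we get $\overline Q(\fm_0)=\overline Q(\fm_1)$. By Proposition \ref{p:class}, $\overline Q$ is therefore defined on $KK^G(A,B)$.

Let $x\in KK^G(A,B)$ and $y\in KK^G(B,C)$, and fix a scale $\fc$ on $C$. Represent $x$ by $\fm:(A,\fa)\to(B,\fb')$. Then represent $y$ by $\fm':(B,\fb')\to(C,\fc')$. Let $r$ and $r'$ be the refinements $\fb\to\fb'$ and $\fc\to\fc'$. The morphism $\fm'\circ r$ starts at $(B,\fb)$ and also represents $y$. By Theorem \ref{t:sum},
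\[
\overline Q(y)\overline Q(x)=Q(r')^{-1}Q(\fm')Q(r)\,Q(r)^{-1}Q(\fm)=\overline Q(x\hot_By).
\]
So $\overline Q$ is a functor through which $Q$ factors. It is unique because every class is a fraction as stated.
\end{proof}

\subsection{Adiabatic tensor sums}

The fractions in Theorem \ref{t:loc} can be composed on the nose. Let $\AD^G$ have the same objects as $\UU^G$. A morphism $(A,\fa)\to(B,\fb)$ in $\AD^G$ is a pair $(\fm,g)$, where $g:\N\to\N$ is strictly increasing and $\fm:(A,\fa)\to(B,\fb^g)$ is a morphism of $\UU^G$. We compose by
\begin{equation}\label{e:adia}
(\fm',g')\circ(\fm,g)=\big((\fm')^g\circ\fm,\ g'\circ g\big).
\end{equation}
This is defined because $(\fm')^g$ is a morphism $(B,\fb^g)\to(C,\fc^{g'\circ g})$. By Theorem \ref{t:sum}, the operator of the composite is
\[
D\ot1+1\ot_\nabla D'^{\,g},\qquad D'^{\,g}=\sum_nX'_{g(n)} .
\]
For the cycles of Corollary \ref{c:damp}, $D'^{\,g}$ is an increasing function of $D'$.

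Two morphisms $(\fm_0,g_0)$ and $(\fm_1,g_1)$ are \emph{homotopic} if $\fm_0$ and $\fm_1$ are. By Proposition \ref{p:adapt}, each resolved cycle into $C([0,1],B)$ underlies a morphism of $\AD^G$. So the homotopies belong to the category.

\begin{thm}\label{t:ho}
Formula \eqref{e:adia} makes $\AD^G$ a category, which contains $\UU^G$ as the morphisms with $g=\mathrm{id}$. Homotopy is compatible with composition, and the bounded transform is an isomorphism of categories
\[
\mathrm{Ho}(\AD^G)\xrightarrow{\ \cong\ }KK^G .
\]
\end{thm}

\begin{proof}
By \eqref{e:comp} we have $(\fm'\circ\fm)^g=(\fm')^g\circ\fm^g$. Also $(\fm^{g'})^g=\fm^{g'\circ g}$, and subsequences of identities are identities. So $\AD^G$ is a category. By Lemma \ref{l:switch}, $[(\fm')^g]=[\fm']$. Together with Theorem \ref{t:sum}, this shows that $(\fm,g)\mapsto[\fm]$ is a functor. It is surjective on morphisms by Propositions \ref{p:class} and \ref{p:adapt}. By Proposition \ref{p:class}, its fibres are exactly the homotopy classes.
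\end{proof}

\begin{rem}\label{r:nonunital}
Let $A$ and $B$ be arbitrary separable $G$-$C^*$-algebras. By split exactness, $A^+\cong A\oplus\C$ in $KK^G$. So $x\mapsto x\oplus\mathrm{id}_\C$ embeds $KK^G(A,B)$ in $KK^G(A^+,B^+)$, compatibly with products and identities. Define the morphisms $A\to B$ to be the morphisms $A^+\to B^+$ of $\AD^G$ whose class lies in this subset. By Theorem \ref{t:ho}, the resulting category has as its homotopy category the Kasparov category of all separable $G$-$C^*$-algebras.
\end{rem}

\begin{ex}
The operator of a morphism into $\C$ is a spectral triple. A commuting triangle over $\C$ in $\UU^G$ is an exact factorization $D_A=D\ot1+1\ot_\nabla D_B$, so the slice category is a category of spectral triples.

For a Riemannian submersion $M\to B$ of closed even dimensional spin$^c$ manifolds, apply Corollary \ref{c:damp} to the vertical Dirac operator and to $D_B$. The composite in $\AD^G$, with $G$ trivial, acts on the $L^2$-spinors of $M$. By \cite{KS} and Proposition \ref{p:class}, it is homotopic to a resolution of a dampening of $D_M$. We do not claim that it equals $D_M$: the resolved cycles retain the modules and the spectral projections of the two factors, but not their metric scale.
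\end{ex}

\section{An obstruction from property (T)}

In this section $G$ is trivial. Let $\Gamma$ be a torsion-free cocompact lattice in $Sp(2,1)$. This group is hyperbolic, it has property (T), and its nontrivial conjugacy classes are infinite. The free product $\Gamma*\Z$ is hyperbolic as well. We write $t$ for the generator of $\Z$, and put
\[
N=C_r^*(\Gamma),\qquad B=C_r^*(\Gamma*\Z).
\]
The canonical trace on $B$ is denoted by $\tau$.

\begin{thm}\label{t:no}
There is a class $y\in KK(B,N)$ with the following property. For every unbounded Kasparov module $(E_2,D_2)$ representing $y$, there are a finitely generated group $\Delta$ and a class $x\in KK(C^*(\Delta),B)$ such that, for every Kasparov module $(E_1,F_1)$ representing $x$, no selfadjoint regular operator on $E_1\ot_BE_2$ both satisfies the connection condition for $D_2$ and has bounded commutators with $\C[\Delta]$.
\end{thm}

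Here the connection condition is condition (1) of Theorem \ref{a:kuc}. Every tensor sum $D_1\ot1+1\ot_\nabla D_2$ satisfies it. So we obtain:

\begin{cor}
Consider a category of unbounded Kasparov modules, with any additional data, whose composites satisfy the connection condition for the second operator. Suppose that its objects include $B$ and $N$, with any smooth structures, and $C^*(\Delta)$ with smooth algebra containing $\C[\Delta]$, for every finitely generated $\Delta$. Then its bounded transform is not full. In particular, Theorem \ref{t:ho} fails for $\UU^G$ in place of $\AD^G$.
\end{cor}

\subsection{Central vectors}

Let $\Lambda$ be $\Gamma$ or $\Gamma*\Z$, and put $P=C_r^*(\Lambda)$. For a Kasparov module $(E,F)$ from $C^*(\Gamma)$ to $P$, with left action $\pi$, put $\cH=E\ot_P\ell^2(\Lambda)$. The right regular representation $\rho$ of $\Lambda$ acts on $\cH$ and commutes with $\LL(E)$. A vector is \emph{$\Gamma$-central} if it is fixed by all $\sigma(\gamma)=\pi(\gamma)\rho(\gamma)$, $\gamma\in\Gamma$. We denote by $\lambda$ and $\varepsilon$ the homomorphisms $C^*(\Gamma)\to P$ given by $\gamma\mapsto\gamma$ and $\gamma\mapsto1$.

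\begin{lma}\label{l:central}
If $(E,F)$ represents $[\lambda]$ or $[\lambda]-[\varepsilon]$, then $\cH$ contains a homogeneous $\Gamma$-central unit vector.
\end{lma}

\begin{proof}
Let $Z=C^*(\rho(\Gamma))$. Let $q\in\LL(E)\ot_{\max}Z$ be the image of the Kazhdan projection of $C^*(\Gamma)$ under $\gamma\mapsto\pi(\gamma)\ot\rho(\gamma)$. It acts on $\cH$ as the projection $Q$ onto the $\Gamma$-central vectors. By Fell's absorption principle, its image in $\LL(E)\ot_{\min}Z$ is zero.

Let $J$ be the closure of $\KK(E)\odot Z$ in $\LL(E)\ot_{\max}Z$. By Theorem \ref{a:facts}(4), the essential norm on $\C^k\ot\ell^2(\Lambda)$ of an element of $M_k(P)\odot Z$ is at most its minimal norm. By the stabilization theorem and continuity, the same holds for elements of $J$ acting on $\cH$.

The elements $[F,q]$, $(F^2-1)q$ and $(F-F^*)q$ lie in $J$ and vanish in the minimal tensor product. They are therefore compact on $\cH$. So $QFQ$ is an odd Fredholm operator on the graded Hilbert space $Q\cH$. Its index is additive, invariant under operator homotopy, and zero on degenerate modules. By Theorem \ref{a:facts}(3), it defines a homomorphism $\mu:KK(C^*(\Gamma),P)\to\Z$.

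The modules of $\lambda$ and $\varepsilon$ are purely even, with $\cH=\ell^2(\Lambda)$. For $\lambda$ the vector $\delta_e$ is $\Gamma$-central, so $\mu[\lambda]\ge1$. For $\varepsilon$ there are no nonzero $\Gamma$-central vectors, so $\mu[\varepsilon]=0$. In both cases of the lemma the index is nonzero, and hence $Q\cH\ne0$.
\end{proof}

\subsection{Fourier coefficients of Lipschitz elements}

From now on $\Lambda=\Gamma*\Z$. We define $y$ by the construction of Julg and Valette \cite{JV}. The Bass--Serre tree has vertex set $\Lambda/\Gamma$ and edge set $\Lambda$. Let $\ell^2(\Lambda/\Gamma)\to\ell^2(\Lambda)$ be the operator that kills the base vertex $\Gamma$ and sends every other vertex to the adjacent edge in the direction of the base vertex. It commutes with $\Gamma$, and it commutes with $\Lambda$ up to finite rank operators.

Tensor both spaces with $N$, on which $\Lambda$ acts through the retraction $\Lambda\to\Gamma$, $t\mapsto e$. After tensoring further with $\ell^2(\Gamma)$, the two diagonal representations of $\Lambda$ become multiples of the regular representation. So they extend to $B$, and we obtain a class $y\in KK(B,N)$. Restricted to $\Gamma$, the module is the sum of $N$, at the base vertex, and a degenerate module. Hence $y$ pulls back to $[\lambda]\in KK(C^*(\Gamma),N)$.

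\begin{lma}\label{l:rellich}
Let $(E_2,D_2)$ represent $y$. For $\gamma\in\Gamma$ put
\[
\beta(\gamma)=\sup\big\{|\tau(\gamma^{-1}b)|:\ b\in B,\ b\Dom D_2\subseteq\Dom D_2,\ \|b\|\le1,\ \|[D_2,b]\|\le1\big\}.
\]
Then $\beta(\gamma)\to0$ as $\gamma\to\infty$ in $\Gamma$.
\end{lma}

\begin{proof}
By Lemma \ref{l:central}, $\cH_2=E_2\ot_N\ell^2(\Gamma)$ contains a $\Gamma$-central unit vector $\eta$. The state $\omega(b)=\langle\eta,b\eta\rangle$ on $B$ is invariant under conjugation by $\Gamma$. We claim that $\omega=\tau$.

On $\Gamma$ we have $\omega(\gamma)=\langle\eta,\rho(\gamma^{-1})\eta\rangle$. This vanishes at infinity, because $\rho$ is contained in a multiple of the regular representation. Being constant on conjugacy classes, it vanishes on $\Gamma\setminus\{e\}$.

For $g\in\Lambda\setminus\Gamma$ we use Powers' averaging argument \cite{Pow}. Write $g=\alpha w\alpha'$, where $\alpha,\alpha'\in\Gamma$ and the reduced word $w$ begins and ends with a nonzero power of $t$. For $\gamma\in\Gamma$, let $S_\gamma$ be the set of reduced words beginning with $\gamma t^k$ for some $k\ne0$. These sets are pairwise disjoint. For $h\in\Gamma$, the element $hgh^{-1}$ maps the complement of $S_{h\alpha'^{-1}}$ into $S_{h\alpha}$. Hence $\|\sum_{i=1}^nh_igh_i^{-1}\|\le2\sqrt n$ in $B$ for distinct $h_i\in\Gamma$. It follows that $\omega(g)=0$, which proves the claim.

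Put $v=t\eta$. Then $\langle\gamma v,bv\rangle=\tau(\gamma^{-1}b)$. The vectors $\rho(\gamma')\gamma v=\gamma t\gamma'^{-1}\eta$, for $\gamma,\gamma'\in\Gamma$, are orthonormal. For $\xi\in E_2$, Bessel's inequality gives
\[
\sum_\gamma\|T_\xi^*\gamma v\|^2=\sum_{\gamma,\gamma'}|\langle\xi\ot\delta_e,\rho(\gamma')\gamma v\rangle|^2\le\|\xi\ot\delta_e\|^2 .
\]
Therefore $\|k\gamma v\|\to0$ as $\gamma\to\infty$, for every $k\in\KK(E_2)$.

We write $D_2$ also for $D_2\ot1$ on $\cH_2$. Given $\epsilon>0$, choose $v_0\in\Dom D_2$ with $\|v-v_0\|\le\epsilon$. For $b$ as in the definition of $\beta$, we have $\|(D_2+i)bv_0\|\le M$, where $M=\|(D_2+i)v_0\|+\|v_0\|$. Thus
\[
\beta(\gamma)\le\epsilon+M\|(D_2-i)^{-1}\gamma v\| .
\]
The last term tends to zero, since $(D_2-i)^{-1}\in\KK(E_2)$.
\end{proof}

\subsection{Proof of Theorem \ref{t:no}}

Fix $\gamma_*\in\Gamma\setminus\{e\}$. Its conjugacy class is infinite. By Lemma \ref{l:rellich}, we can choose $\gamma_n\in\Gamma$ for $n\ge1$ such that
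\[
g_n=\gamma_n\gamma_*\gamma_n^{-1}\qquad\text{satisfies}\qquad\beta(g_n)\le n^{-2} .
\]
Put $\gamma_n=e$ for $n\le0$.

Let the free group $\langle s,u\rangle$ act on $\bigoplus_{\Z}\Gamma$ as follows: $s$ shifts the $k$-th copy to the $(k+1)$-st, and $u$ conjugates the $k$-th copy by $\gamma_k$. Let $\Delta$ be the semidirect product, and identify $\Gamma$ with the $0$-th copy. Then $\Delta$ is generated by $s$, $u$ and $\Gamma$, so it is finitely generated. Moreover,
\begin{equation}\label{e:word}
g_n=(s^{-n}us^n)\,\gamma_*\,(s^{-n}us^n)^{-1}\qquad\text{in }\Delta .
\end{equation}

We define two representations $\pi^\pm$ of $\Delta$ on $\ell^2(\Z)\ot B$. In both, $s$ is the shift and $u=\mathrm{diag}(\gamma_k)$. The subgroup $\bigoplus_\Z\Gamma$ acts by diagonal matrices under $\pi^+$, and trivially under $\pi^-$. The differences $\pi^+(a)-\pi^-(a)$ are compact, so the pair defines a class $x\in KK(C^*(\Delta),B)$. Its pullback to $C^*(\Gamma)$ is $[\lambda]-[\varepsilon]$.

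Let $(E_1,F_1)$ represent $x$. Suppose that $D$ is a selfadjoint regular operator on $E_1\ot_BE_2$ that satisfies the connection condition and has bounded commutators with $\C[\Delta]$. By \eqref{e:word}, $\|[D,g_n]\|=O(n)$.

By Lemma \ref{l:central}, there is a homogeneous $\Gamma$-central unit vector $\zeta\in E_1\ot_B\ell^2(\Lambda)$. The vectors $\xi\ot\delta_e$ are dense in this space. So we can choose a homogeneous $\xi\in E_1$ such that $\|\xi\ot\delta_e-\zeta\|\le1/5$ and such that $L=DT_\xi-(-1)^{\partial\xi}T_\xi D_2$ is bounded. Put $b_n=\langle\xi,g_n\xi\rangle\in B$. Since $\sigma(g_n)$ fixes $\zeta$,
\begin{equation}\label{e:lower}
|\tau(g_n^{-1}b_n)|=\big|\langle\xi\ot\delta_e,\sigma(g_n)(\xi\ot\delta_e)\rangle\big|\ge1-\tfrac25-\tfrac1{25}>\tfrac12 .
\end{equation}

On the other hand, $b_n$ acts on $E_2$ as $T_\xi^*g_nT_\xi$. It therefore preserves $\Dom D_2$, and
\[
\|b_n\|\le\|\xi\|^2,\qquad\|[D_2,b_n]\|\le\|\xi\|^2\|[D,g_n]\|+2\|\xi\|\|L\|=O(n).
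\]
Hence $|\tau(g_n^{-1}b_n)|=O(n\beta(g_n))\to0$. This contradicts \eqref{e:lower} and proves the theorem. \qed

\begin{rem}
Theorem \ref{t:no} is consistent with \cite{MR}, where $D_2$ is chosen after $x$. Its proof uses the group ring as the smooth structure on $C^*(\Delta)$. We do not know whether one can select a special smooth structure on every separable $C^*$-algebra so that unrescaled tensor sums realize all of $KK$.
\end{rem}

\appendix

\section{On the results quoted from the literature}

The bounded transform of an unbounded Kasparov module is a Kasparov module by \cite{BJ}. For the equivariance, the integral formula used in Lemma \ref{l:pos} shows that $F_{D_1}-F_{D_2}$ is compact, with norm at most $\|D_1-D_2\|$, whenever $D_1-D_2$ is bounded and the resolvents are compact.

\begin{thm}[Kucerovsky {\cite[Theorem 13]{Kuc}}]\label{a:kuc}
Let $(E_1,D_1)$, $(E_2,D_2)$ and $(E_1\ot_BE_2,D)$ be unbounded Kasparov modules from $A$ to $B$, from $B$ to $C$ and from $A$ to $C$. Suppose that:
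\begin{enumerate}
\item for a set of homogeneous $\xi\in E_1$ with dense span, $T_\xi$ maps $\Dom D_2$ into $\Dom D$, and $DT_\xi-(-1)^{\partial\xi}T_\xi D_2$ extends to an adjointable operator;
\item $\Dom D\subseteq\Dom(D_1\ot1)$;
\item for some constant $c$ and all $\zeta\in\Dom D$,
\[
\langle(D_1\ot1)\zeta,D\zeta\rangle+\langle D\zeta,(D_1\ot1)\zeta\rangle\ge-c\langle\zeta,\zeta\rangle .
\]
\end{enumerate}
Then $D$ represents the Kasparov product of the classes of $D_1$ and $D_2$.
\end{thm}

By taking adjoints, condition (1) implies that $T_\xi^*$ maps $\Dom D$ into $\Dom D_2$, with the corresponding bounded commutator. The theorem applies to $KK^G$ without change, since the connection and positivity conditions that characterize the product do not involve $G$; see \cite[Section 2]{Kas} and \cite{FR}.

\begin{thm}\label{a:facts}
\begin{enumerate}
\item \textup{\cite[Lemma 1.4]{Kas}} Let $E$ be a correspondence and let $\mathcal S\subseteq\LL(E)$ be norm separable. Then $\KK(E)$ has an approximate unit $(v_k)$ of even positive contractions such that $\|[v_k,S]\|\to0$ for $S\in\mathcal S$ and $\|h(v_k)-v_k\|\to0$ locally uniformly in $h\in G$.
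\item \textup{\cite{CS,Ska84}} If $(E,F)$ and $(E,F')$ are Kasparov modules and $\{F,F'\}$ is positive modulo $\KK(E)$, then they are operator homotopic.
\item \textup{\cite{Ska84}} For separable $A$ and $B$, equality in $KK(A,B)$ is generated by unitary equivalence, operator homotopy and the addition of degenerate modules.
\item \textup{(The Akemann--Ostrand property; \cite{Ska88}, \cite[Section 5.3]{BO})} For a hyperbolic group $\Lambda$, the left and right regular representations define a $*$-homomorphism from $C_r^*(\Lambda)\ot_{\min}C_r^*(\Lambda)$ to the Calkin algebra of $\ell^2(\Lambda)$.
\end{enumerate}
\end{thm}

\end{document}
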